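\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr}}
\def\gh{\hat g}
\def\T{{\cal T}}
\def\D{{\cal D}}
\begin{document}

\begin{center}
{\Large\bf Summing All Planar Graphs at Strong Coupling\\[2pt]
on a $P^+$ - $x^+$ Lattice}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The $P^+$ - $x^+$ lattice of Bering, Rozowsky and Thorn gives the
sum of planar diagrams a strong coupling limit. That limit has been studied
through a single fishnet diagram, at very small $P^+$, and by mean field
methods. I determine the ground state energy of the complete sum at large
finite coupling $\gh$, with error bounds uniform in the number $M$ of units
of $P^+$. To all orders in $1/\gh$ it is the energy of $M/2$ free objects,
each carrying two units. This is proved for $\Tr\phi^3$ theory in every
dimension $D\ge3$. It is also proved for four dimensional Yang-Mills theory
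under an explicit inequality on the tunable lattice parameters, which is
compatible with their one loop constraints. In the scalar theory the binding
energy per unit of $P^+$ is of order $\gh^{-4}$ for $D=3$, is exponentially
small in $\gh^2$ for $D=4$, and is exactly zero for $D\ge5$. I also give a
tuning of the gauge theory for which, at fixed $M$, the fishnets do dominate.
\end{abstract}

\section{Introduction}
The hope that large planar diagrams build up a string world sheet goes back
to the fishnet models \cite{fishnet} and to 't Hooft's large $N_c$ limit
\cite{thooft}. Thorn made the question precise by taking both $P^+$ and
$ix^+$ discrete \cite{thorn77}. A large coupling then favors the diagrams
with the most vertices per unit area. After a first application to QCD
\cite{bgt}, Bering, Rozowsky and Thorn (BRT) found lattice rules for
Yang-Mills theory with cubic vertices only \cite{brt,talk}. They checked the
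one loop self-energy, solved the sector with two units of $P^+$, and showed
that the densest fishnet of $\Tr\phi^3$ theory propagates a light-cone string.
The strong coupling limit of the gauge theory at general $P^+$ was left open.

The one loop check was later extended to the cubic vertex \cite{gt}, and the
planar sum was rewritten as a local world sheet system \cite{bt}. That system
has been treated in mean field approximations, some of which find a string
and some of which do not \cite{btmf,bardakci,tt}. The closest work to the
present one is that of Thorn and Tran \cite{tt}. They point out that the
fishnet is singled out among the densest diagrams only if self-energy bubbles
are excluded, and their mean field analysis suggests that the scalar fishnet
phase is unstable. In the integrable fishnet theories \cite{gk} the competing
diagrams are absent by construction. I know of no controlled evaluation of
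the strong coupling sum at large $P^+$ with those diagrams kept.

Here every planar diagram is kept. The outcome depends on a comparison between
one row of fishnet and a row of bubbles. When the bubbles are larger, the
ground state energy for all large even $M$ is fixed by the $M=2$ sector, up to
a remainder which in four dimensions is smaller than every power of the inverse
coupling. The precise statement is in Section 4. The bubbles are always larger
in the scalar theory, and they are larger in the gauge theory on a large open
set of the parameters of \cite{brt}. Section 5 shows that the opposite case
also occurs.

The proof is a contour expansion with a standard tree bound, in the tradition
of \cite{contour}. Those expansions rely on a gap, which is missing here
because the constituents move freely in transverse space. I replace it by the
spreading of wave packets. The resulting dependence on dimension is the one
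familiar from weak binding in quantum mechanics \cite{weak}.

\section{Transfer Matrix on a Light-Front}
Let $P^+=Mm$ and $ix^+=Na$, set $T_0=m/a=1$, and let $d=D-2$. The scalar field
has zero bare mass. The gauge theory has $d=2$ and the Feynman rules of
\cite{brt,talk}. Besides the gluons these involve two fictitious fields, $A_+$
and a 2-form which I call $\omega$. A fictitious line with $P^+=lm$ that lives
$k$ steps has a weight $c_k$, equal to $-f_k$ for $A_+$ and $-h_k(l)$ for
$\omega$. The continuum limit at one loop requires \cite{brt}
\begin{equation}
\sum_k f_k=\sum_k h_k(l)=1,\qquad \sum_k\frac{f_k}{k}=\frac{\pi^2}{6},\qquad
\sum_k\frac{h_k(l)}{k}=-\frac{\pi^2}{18}\Big(1-\frac1l\Big).
\label{oneloop}
\end{equation}
I assume that the weights are bounded in $l$ and vanish beyond some fixed $k$.
With three terms in each sequence, (\ref{oneloop}) leaves $f_1$, $h_1(1)$ and
$h_1(2)$ arbitrary.

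Following \cite{bt}, draw the diagrams on a ring of $M$ cells separated by $M$
columns. A line with $P^+=lm$ has width $l$ cells, and a column is
{\it solid} where it separates two lines. Put time slices $0,\ldots,N$ midway
between the vertex times, and call the step between two slices a {\it row}.
In a row each line continues, splits in two, or merges with a neighbor. No
line takes part in two vertices in the same row.

A state on a slice consists of the set of solid columns and a square integrable
function of the transverse momenta and internal labels of the lines. Each
slice of a line has the factor $e^{-p^2/2l}$, shared equally between the two
adjacent rows. The other propagator factors, the measure and $N_c$ are absorbed
in the vertices. The labels of a fictitious line include its age $k$. Choose
$\rho>1$ and put $\alpha=(|c_1|+1/\rho)^{1/2}$. Give such a line the factor
$\alpha$ at creation, $\rho$ for each continuation, and $c_k\rho^{1-k}/\alpha$
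at absorption. The product is $c_k$. As $\rho\to\infty$ only age one is
absorbed, and absorption becomes the adjoint of creation times the sign of
$c_1$.

The sum over all possible rows is a bounded operator $\T_M$, and $\T_M^N$ sums
all planar diagrams on the cylinder. Changing $\rho$ is a similarity
transformation. If $r_M$ is the spectral radius of $\T_M$, the ground state
energy is
\begin{equation}
{\rm Re}\,P^-=-\frac1a\ln r_M .
\end{equation}
The real part is needed because the fictitious fields can have negative weight.
One may also wind the ring through a transverse displacement $L$. A vertex
joining lines across a chosen seam then gets a phase $e^{\pm iL\cdot p_b}$,
where $p_b$ is the momentum of the line beyond the seam. For a string of
tension $T$ this would raise $P^-$ by $T^2L^2/2P^+$.

Let $\gh$ be the vertex weight, normalized in the next section. Constants
$C,c>0$ may depend on $d$, $\rho$ and the $c_k$, but not on $\gh,M,N,L$.
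I use two properties of the rules.
\begin{enumerate}
\item[(i)] By Galilei invariance, a strip of width $l$ with solid edges
conserves its momentum $P$, and $P$ enters each row through the factor
$e^{-P^2/2l}$.
\item[(ii)] A vertex of total width $l$ is a Gaussian in the relative momentum
$p$ of its two narrower legs, times a polynomial of degree at most one. Its
$L^2$ norm and its supremum in $p$ are at most $\gh\,C^l$. A continuing line
has norm at most $\rho$.
\end{enumerate}

\section{Bubbles and Fishnets}
\subsection{Two Units of $P^+$}
Call a strip of width two with solid edges a {\it dimer}. It holds one wide
line or two narrow ones, and its transfer matrix is $e^{-P^2/4}\D$. Write the
splitting and merging parts of $\D$ as $\gh v$ and $\gh v'$. In the scalar
theory I define $\gh$, which is proportional to the cubic coupling, by
$v=\pi^{-d/4}e^{-p^2/2}$.

In the gauge theory let $\gh^2=g^2N_c/32\pi^2$. At $\rho=\infty$ the BRT rules
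give the following squared amplitudes for each listed pair of narrow lines, in
units of $\pi^{-1}e^{-p^2}$:
\begin{equation}
\begin{array}{c|cccc|c}
\mbox{wide line}&\multicolumn{4}{c|}{\mbox{gluon of helicity }+}&\omega\\ \hline
\mbox{pair}&(+,+)&(+,-),(-,+)&(+,A_+),(A_+,+)&(+,\omega),(\omega,+)&(+,-),(-,+)\\
|v|^2&8p^2&p^2/2&9|f_1|/2&|h_1(1)|/2&|h_1(2)|
\end{array}
\label{table}
\end{equation}
Negative helicity is similar, and a wide $A_+$ does not couple. Each amplitude
is odd under interchange of the narrow lines. The operator $v'$ is $v^\dagger$
with the signs of the $c_1$ inserted. So the one step bubble $v'v$ has the
values
\begin{equation}
b_g=9-9f_1-h_1(1),\qquad b_\omega=-2h_1(2)
\end{equation}
on the gluon and on $\omega$. Define
\begin{equation}
\beta=\max\{|b_g|,|b_\omega|\},\qquad
\bar\beta=\|v\|^2=\max\{9+9|f_1|+|h_1(1)|,\ 2|h_1(2)|\}.
\end{equation}
In the scalar theory $b=\beta=\bar\beta=1$.

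The large eigenvalues $z$ of $\D$ follow by summing the geometric series of
bubbles, as in \cite{brt}:
\begin{equation}
\begin{array}{ll}
\mbox{scalar:}& z-1=\gh^2\sum_k k^{-d/2}z^{-k},\\[4pt]
\mbox{gluon:}& z-1=\gh^2\sum_k z^{-k}\big[9/k^2-(9f_k+h_k(1))/k\big],\\[4pt]
\omega:& 1=2\gh^2\ln(1-1/z)\sum_k h_k(2)z^{-k}.
\end{array}
\label{roots}
\end{equation}
The gluon equation agrees with the self-energy $\Pi_2$ of \cite{talk} at $M=2$,
which checks (\ref{table}). A channel with $b\ne0$ has two roots
$z=\pm\gh\sqrt b+O(1)$, and $z/\gh$ is analytic in $1/\gh$. They are complex
when $b<0$. Suppose $\beta>0$, and let
\begin{equation}
\lambda=\gh\sqrt\beta+O(1)
\end{equation}
be the largest modulus of a root.

Let $E$ project on the states with a single wide line. For any $\eta>0$, if
$\rho$ and then $\gh$ are large enough,
\begin{equation}
\|E\D^nE\|\le(1+\eta)\lambda^n\qquad\mbox{for all }n\ge0.
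\label{core}
\end{equation}
To see this, note that $\D/\gh$ tends in norm to $V=v+v'$. The channels are
orthogonal, since they have different angular momenta. In each of them,
with $e$ the wide line state that couples,
$$E(z-V)^{-1}E=\frac Ez+\frac{b}{z(z^2-b)}\,|e\rangle\langle e| .$$
For $n\ge1$ write $E(\D/\gh)^nE$ as a contour integral of the resolvent. A
circle of small radius $\epsilon$ about zero contributes $O(\epsilon^n)$. If
$b\neq0$, each of the two simple eigenvalues near $\pm\sqrt b$ contributes its
$n$th power times an operator close to $\frac12|e\rangle\langle e|$. This
gives (\ref{core}).

\subsection{One Row of Fishnet}
In a fishnet a wide line $A$ splits into lines 1 and 2, and in the next row
line 2 merges with its right neighbor 3 to form a wide line $B$. Without the
factor $\gh^2$, this is the operator
\begin{equation}
G=e^{-P_B^2/4}\,v'_{23}\,v_{12}\,e^{-P_A^2/4}.
\end{equation}
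Let $W_j$ be the zigzag of $j$ such operators, in which line 1 of each is line
3 of its left neighbor. A longer zigzag is an operator product of shorter ones.
The hypothesis of the main result is
\begin{equation}
\|W_j\|<\beta^j\quad\mbox{for some }j\ge1,\mbox{ at }\rho=\infty .
\label{hyp}
\end{equation}

Let me check it with $j=1$. Let $\Pi$ project on the span of the functions of
$p$ that occur in $v$. The splitting conserves $P_A$ and the merging conserves
$P_B$, so
$$G=\big[v'_{23}\Pi_{23}\,e^{-P_A^2/4}\big]\,
\big[e^{-P_B^2/4}\,\Pi_{12}v_{12}\big].$$
In each bracket, with the other momenta fixed, the exponential has the form
$e^{-(p-q)^2/4}$. Hence
\begin{equation}
\|G\|\le\theta\bar\beta,\qquad
\theta=\sup_q\ \sup_{u=\Pi u,\ \|u\|=1}\int d^dp\,|u(p)|^2e^{-(p-q)^2/2}.
\end{equation}
In the scalar theory $\theta=(2/3)^{d/2}$, so (\ref{hyp}) always holds.

In the gauge theory use the basis
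$\pi^{-1/2}e^{-p^2/2}(1,\sqrt2p_\parallel,\sqrt2p_\perp)$, with components
taken relative to $q$. With $s=|q|/3$ the integral is the quadratic form
$\frac23e^{-3s^2}X$, where
$$X=\begin{pmatrix}1&\sqrt2s&0\\ \sqrt2s&2s^2+\frac23&0\\0&0&\frac23
\end{pmatrix}.$$
The matrix $\frac{16}{15}(1+3s^2)-X$ has positive diagonal entries, and its
upper block has determinant $\frac{96}{25}(s^2-\frac1{12})^2\ge0$. Since
$(1+3s^2)e^{-3s^2}\le1$, we get $\theta\le32/45$. Thus (\ref{hyp}) holds
whenever
\begin{equation}
\beta>\tfrac{32}{45}\,\bar\beta .
\label{explicit}
\end{equation}
This includes every choice with $f_1\le0$ and $h_1(1)\le0$. It also holds when
any one of $|f_1|,|h_1(1)|,|h_1(2)|$ is large enough compared with the others.

\section{Summing the Planar Diagrams}
{\bf Theorem.} {\it Consider $\Tr\phi^3$ theory with $d\ge1$, or the gauge
theory with parameters obeying (\ref{hyp}). For all sufficiently large $\gh$,
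all even $M\ge C\ln\gh$ and all windings $L$,
\begin{equation}
0\le\frac2M\ln r_M-\ln\lambda\le\delta,\qquad
\delta=\begin{cases}C\gh^{-4},&d=1,\\ e^{-c\gh^2},&d=2,\\ 0,&d\ge3.\end{cases}
\label{main}
\end{equation}
In the scalar theory the difference is at least $c\gh^{-4}$ for $d=1$ and at
least $e^{-C\gh^2}$ for $d=2$.}

\medskip
In four dimensions, then,
${\rm Re}\,P^-=-(M/2a)\,[\ln\lambda+O(e^{-c\gh^2})]$ uniformly as
$M\to\infty$. The whole strong coupling expansion can be read from
(\ref{roots}). For example, the scalar theory has
$\lambda=\gh+\frac34+O(1/\gh)$. For $D\ge5$ the energy is exactly independent
of $L$, so the string tension vanishes.

\subsection{Regrouping the Diagrams}
Call a column {\it persistent} in a row if it is solid on both slices of that
row. The persistent columns cut the row into blocks. Each block is one
continuing line or one vertex.

A {\it lane} is a strip of width two together with a maximal run of rows in
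which both its edges are persistent. If a lane contains a block of width two,
call the rectangle from the first such block to the last a {\it segment}. In
the first and last rows of a segment its middle column is not persistent. A
segment in an overlapping strip needs that column to be persistent throughout.
So different segments are disjoint.

Call the blocks outside the segments {\it defects}. They have width 1 or at
least 3. A {\it pattern} is the tiling of the cylinder by segments and defects,
together with the solid columns at the top and bottom of each defect and on
slices $0$ and $N$. A lane holds at most one segment, so the tiles directly
above or below a segment are defects or segments offset by one cell. The
pattern therefore determines whether each segment begins and ends with one line
or two.

A segment of height $n$ consists of an initial merge if it begins with two
lines, a final split if it ends with two lines, and a {\it core} between them.
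The core is a dimer history from one wide line to one wide line, with $n'$ rows,
where $n-2\le n'\le n$. Any such history gives the same pattern. Indeed, the
first and last rows are always blocks of width two, so a lane of an overlapping
strip that meets the segment lies inside its time span and holds no segment.
Summing over the histories gives
$$\T_M^N=\sum_{\cal P}O_{\cal P},$$
where the sum is over patterns, and in $O_{\cal P}$ each core is the operator
$e^{-n'P^2/4}E\D^{n'}E$.

Assign to a defect of width $l$ the number $\nu=\frac12$ if $l=1$, and
$\nu=\frac l2-1$ if $l\ge3$. Then $\nu\ge l/6$. By (ii), the norm of the defect
is at most $\lambda^{l/2}C^l\gh^{-\nu}$.

On each slice, the cells where one tile ends and another begins form maximal
arcs, which I call {\it windows}. A window may be the whole ring, and slices
$0$ and $N$ each count as one window. Link two windows if they contain the
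bottom and the top of the same defect. A {\it contour} is a connected family of
windows, with their defects and segment ends. It is {\it interior} if it
contains neither slice $0$ nor slice $N$. An earliest window of an interior
contour has only segments below it, and a latest one has only segments above it.

\medskip\noindent
{\bf Lemma.} {\it An interior contour has $\sum\nu\ge2$, or else has a window of
width at least $M/2$.}

\medskip
Suppose that all its windows are narrower than $M/2$. At each end of a window
one of the two tiles is a defect, since otherwise a lane would hold two
segments. An earliest window has even width. So above it there is a defect of
even width, or there are at least two of odd width, and these give
$\sum\nu\ge1$. The same holds below a latest window.

Hence $\sum\nu<2$ is possible only if the contour has just two windows, on
consecutive slices. Both then contain all its defects, and both begin and end
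with a defect. Being narrower than $M/2$, they are the same arc. Its first two
cells have a segment below the lower window and a segment above the upper one.
The edges of this strip are persistent in the row between, so again a lane
holds two segments. This proves the lemma.

\subsection{The Size of One Pattern}
For each interior contour select, by a fixed rule, a segment ending in an
earliest window, and call its height $n_-$. By the time reversed rule select a
segment starting in a latest window, and call its height $n_+$. I will show that
\begin{equation}
\|O_{\cal P}\|\le C_M\,\lambda^{MN/2}\,\vartheta^{\,n_e}
\prod_{\rm defects}C^l\gh^{-\nu}
\prod_{\rm interior\ contours}C\,(n_-n_+)^{-d/4}.
\label{pattern}
\end{equation}
Here $\vartheta<1$ is a constant, $n_e$ is the number of segment ends, and $C_M$
does not depend on $N$ or ${\cal P}$.

On each slice, the final splits of the row below and the initial merges of the
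row above are joined by their narrow lines into zigzag chains. Apart from a
bounded number of vertices, a chain is a product of copies of $\gh^{2j}W_j$. By
(\ref{hyp}) and continuity in $\rho$, a chain of $k$ vertices has norm at most
$C(\vartheta_0\lambda)^k$. The constant $\vartheta_0<1$ can be fixed
independently of large $\rho$ and $\gh$. Now choose $\eta$ and $\vartheta$ with
$(1+\eta)^{1/2}\vartheta_0<\vartheta<1$, and then fix $\rho$ so large that
(\ref{core}) holds for large $\gh$.

The operator $O_{\cal P}$ is a time ordered product of tensor products of cores,
chains and defects. Its norm is at most the product of their norms. An open
chain ends on a defect or on slice $0$ or $N$. A segment end without a vertex
also touches a defect or one of those slices. The constant for each open chain,
and the missing factor $\vartheta_0$ for each such end, can therefore be charged
to the defects or to $C_M$. A closed chain has $M$ vertices, so for large $M$
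its constant is absorbed in $\vartheta^M$. Winding changes none of this. Its
phases cancel inside a core, and are removed from an open chain by translating
the lines on one side of the seam. This proves (\ref{pattern}) without its last
product.

For the last product I use the factor $e^{-n'P^2/4}$ of the cores, so far
bounded by 1. Let $A$ be a selected segment of height $n_-$. After $A$ ends, its
lane holds only defects of width one, until an edge of the lane is removed by a
merge of a line inside the strip with a line outside. This merge is a defect or
the initial merge of a segment. It belongs to the same contour, and it must
occur because the contour does not reach slice $N$.

By (i), the factor $e^{-n'P_A^2/8}$ can be moved forward along the lane to just
before this merge. With the other momenta fixed, $P_A=\pm p+{\rm const}$, where
$p$ is the relative momentum integrated at the merge. For $n'\ge1$, (ii) and
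the Schwarz inequality give
\begin{equation}
\big\|({\rm merge})\,e^{-n'P_A^2/8}\big\|
\le\gh\,C^l\Big(\int d^dp\,e^{-n'p^2/4}\Big)^{1/2}\le\gh\,C^l\,n_-^{-d/4}.
\label{gate}
\end{equation}
For $n'=0$ the final bound follows directly from (ii). Call the operator in
(\ref{gate}) a gate. In the same way, a selected segment of height $n_+$ sends a
factor $e^{-n'P^2/8}$ back to the split that opened its lane, forming a gate
with the factor $n_+^{-d/4}$. A segment selected at both ends supplies both
factors.

These estimates can be used together. The moved factors on a given slice are
functions of momenta, so they commute, and we may apply the splitting gates
first and the merging gates next. Two gates of the same kind on that slice
belong to different contours, so they act on different lines. Remove from the
chains the vertices of the gates and all vertices that share a line with a gate.
Of the latter, apply the splits before the gates and the merges after them. What
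remains of the chains acts on other lines than the gates. This cuts the chains
at a bounded number of places per gate, which costs one constant per interior
contour. So (\ref{pattern}) is proved.

\subsection{The Sum over Patterns}
We have
$$\prod(n_-n_+)^{-d/4}\le\tfrac12\prod n_-^{-d/2}+\tfrac12\prod n_+^{-d/2},$$
and time reversal of the patterns exchanges the two terms. It is therefore
enough to sum (\ref{pattern}) with $n_-^{-d/2}$ in place of $(n_-n_+)^{-d/4}$.
The selected segments are disjoint, so $\sum n_-\le MN/2$. Thus for any
$\delta\ge0$ we may insert $e^{-\delta n_-}$ for each interior contour, at the
price of an overall factor $e^{\delta MN/2}$.

Fix $u>0$ so that $x=\vartheta^{1/2}(1+u)<1$. Let $K$ be the sum over the shapes
of interior contours with one marked segment end, with weight
$[\vartheta(1+u)]^{n_e}\prod C^l\gh^{-\nu}$. I claim that
\begin{equation}
K\le C\gh^{-2}.
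\label{K}
\end{equation}

First set aside a factor $\vartheta^{1/2}$ from each segment end, and replace
$\gh$ by a large constant $g_1$. A segment end now has weight $x$. Give each of
the two ends of a defect the weight $w=(C^lg_1^{-\nu})^{1/2}$. Build the contour
one window at a time from the marked end. Each defect encountered leads to at
most one new window. A window containing a given tile is specified by
\begin{itemize}
\item the two sequences of tiles to the left and right of the given tile,
\item the tile facing its first cell, and the offset of that tile,
\item the two sequences to the left and right of the facing tile,
\item whether the window closes into a ring.
\end{itemize}
Suppose that $U$ bounds the sum over everything reached through one defect, and
put $y=(1+U)\sum l\,w$, summed over the types of defect. Then the sum over a
window and everything reached through it is at most
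$$2(2x+y)(1-x-y)^{-4}.$$
Take $U=96(1-x)^{-4}$. There are at most $2l$ types of width $l$, and
$\nu\ge l/6$, so we can choose $g_1$ to make $y\le(1-x)/2$. The displayed bound
is then at most $U$. By induction on the depth of the construction, the sum over
contours is at most $U$.

Now let $\gh\ge g_1$. A contour with $\sum\nu\ge2$ gains a factor
$(g_1/\gh)^2$. Any other contour has defects of total width less than 12 and, by
the Lemma, at least $M/4-6$ segment ends. The factors $\vartheta^{1/2}$ that
were set aside then give at most $C\gh^{-2}$, because $M\ge C\ln\gh$. This proves
(\ref{K}).

Finally, attach each interior contour to the contour in which its selected
segment of height $n_-$ starts. That contour begins strictly earlier. So the
attachments form a forest, rooted on the contours containing slices $0$ and $N$.
The shapes, the points of attachment and the heights $n_-$ determine the
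pattern. Each segment bottom carries at most one attachment. Suppose that
\begin{equation}
CK\,H(\delta)\le u,\qquad H(\delta)=\sum_{n\ge1}n^{-d/2}e^{-\delta n}.
\label{tree}
\end{equation}
Induction on the depth of the forest then bounds the sum over all that can be
attached to one segment bottom, including nothing, by $1+u$. The root contours
are summed as above and give a constant independent of $N$. Hence
$$\|\T_M^N\|\le C_M(\lambda e^\delta)^{MN/2},\qquad
r_M\le(\lambda e^\delta)^{M/2}.$$
By (\ref{K}), condition (\ref{tree}) holds if $H(\delta)\le c\gh^2$. For $d=1$
we have $H\le C\delta^{-1/2}$, for $d=2$ we have $H=-\ln(1-e^{-\delta})$, and
for $d\ge3$ the sum converges at $\delta=0$. This is the upper bound in
(\ref{main}).

\subsection{Lower Bounds}
Let $z$ be an eigenvalue of $\D$ with $|z|=\lambda$. Make every second column
solid, including the seam. Put each of the $M/2$ dimers in the corresponding
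eigenstate, times a wave packet with $|P|<\epsilon$, and translate the packets
far apart in transverse space. The terms of $\T_M$ that keep those columns solid
multiply this state by $z^{M/2}$, up to an error that vanishes with $\epsilon$.
Every other term merges lines from different dimers, and tends to zero with the
separation by the Riemann-Lebesgue lemma. So $z^{M/2}$ is in the spectrum of
$\T_M$, and $r_M\ge\lambda^{M/2}$. Self-adjointness was not needed.

In the scalar theory $\T_M$ is self-adjoint. Restrict it to states in which
every fourth column is solid, starting from the seam. This gives
$$r_M\ge\lambda^{M/2}(r'/\lambda^2)^{\lfloor M/4\rfloor},$$
where $r'$ is the spectral radius for a strip of width four with solid edges.
In that strip all diagrams are positive in momentum space. Let a line of width
four at rest split into two dimers, which evolve independently for $n$ rows and
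then rejoin. This takes $n+2$ rows and has weight
$$c\gh^2(n+1)^{-d/2}\langle e|\D^n|e\rangle^2 .$$
The state $e$ has weight close to $\frac12$ in the top eigenvector of $\D$. So
for even $n$ the spectral theorem gives $\langle e|\D^n|e\rangle\ge\lambda^n/3$.
Iterating these diagrams produces a geometric series, which shows that
$r'\ge\lambda^2e^{\delta'}$ whenever
$$c\gh^2\lambda^{-4}\sum_{n\ {\rm even}}(n+1)^{-d/2}e^{-\delta'(n+2)}\ge1 .$$
Since $\lambda\sim\gh$, this allows $\delta'=c\gh^{-4}$ for $d=1$ and
$\delta'=e^{-C\gh^2}$ for $d=2$. The proof of the Theorem is complete.

\section{Restoring the Fishnet in Yang-Mills Theory}
Some condition on the parameters is needed in the gauge theory, because the
fictitious lines can cancel the one step bubbles. Choose
\begin{equation}
9f_1+h_1(1)=9,\qquad h_1(2)=0,
\label{tuned}
\end{equation}
which is compatible with (\ref{oneloop}). Then $v'v=0$, so $V^3=0$ and the
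spectral radius of $\D$ is $o(\gh)$. Fix an even $M\ge4$, and work at zero total
momentum and zero winding. Let $W$ be the zigzag of $M/2$ operators $G$ closed
into a ring, acting on wide gluons. I will show that
\begin{equation}
\lim_{\gh\to\infty}\gh^{-M/2}\,r_M=\|W\|^{1/2}>0,
\label{fish}
\end{equation}
and that the leading part of the spectrum is discrete.

As $\gh$ and then $\rho$ tend to infinity, $\gh^{-M/2}\T_M$ tends in norm to
$V^{\otimes M/2}_{\rm even}+V^{\otimes M/2}_{\rm odd}$, where the subscripts
label the two pairings of the cells. A state with both wide and narrow lines
admits at most one pairing, and retains this property under the limit operator.
That operator is therefore nilpotent on such states. It annihilates states
containing a line of width three or more, and it exchanges the all wide states
with the all narrow ones. On the all wide states its square is
$$\begin{pmatrix}0&W^\dagger\\W&0\end{pmatrix}.$$
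The diagonal entries vanish because $v'v=0$. The other two are adjoints because
only gluons couple among the wide lines, and the signs of the narrow lines are
real factors inside $W$.

The kernel of $W$ is a polynomial times a decaying Gaussian, so $W$ is compact.
To see that $W\ne0$, set all momenta to zero and all helicities to $+$. The
three gluon vertices vanish, so the narrow lines alternate between gluons and
fictitious lines, in one of two ways. A fictitious line leaves one vertex on
the right and enters the next on the left, or the reverse. By the antisymmetry
of the vertices, its weight is opposite to the one it has in a bubble. From
(\ref{table}) it is $(9f_1+h_1(1))/2=9/2$. The two arrangements add, and the
kernel is not zero.

The nonzero spectrum of the limit operator thus consists of isolated eigenvalues
of finite multiplicity, whose fourth powers are the nonzero eigenvalues of
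$W^\dagger W$. Such eigenvalues are stable under perturbations of small norm,
and the rest of the spectrum stays near zero. This proves (\ref{fish}). With the
tuning (\ref{tuned}), the fishnets dominate without any diagram being discarded,
and their binding energy relative to free dimers diverges as $\gh\to\infty$.

\section{Concluding Remarks}
Under condition (\ref{hyp}), the strong coupling expansion of the planar ground
state energy is now known to all orders, uniformly in $P^+$. It describes free
dimers. This supports the instability of the scalar fishnet suggested in
\cite{tt}. It also shows that for $D\le4$ the scalar dimers remain bound, in
four dimensions by an amount that no order of the expansion can detect.

Thorn anticipated that strong coupling would constrain the $f_k$ and $h_k$ at
small $k$, complementing the one loop conditions on their moments \cite{talk}.
The Theorem supplies such a constraint. A tightly bound fishnet requires
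$\beta\le\frac{32}{45}\bar\beta$. So it requires fictitious lines of negative
weight that cancel a substantial part of the one step gluon bubble.

Several questions remain. The two term solution of (\ref{oneloop}) has
$f_1=\pi^2/3-1$, $h_1(1)=-1$ and $h_1(2)=-1-\pi^2/18$, which gives
$\beta/\bar\beta\approx0.35$. It satisfies neither (\ref{explicit}) nor
(\ref{tuned}), and I have not decided whether it obeys (\ref{hyp}). That would
need a sharper estimate of one of the explicit operators $W_j$. The result of
Section 5 is at fixed $M$, and does not establish a finite string tension as
$M\to\infty$. Finally, everything here concerns large bare coupling on the
lattice, and implies nothing about confinement in the weakly coupled continuum
limit.

\end{document}
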